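\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the precise smoothing effect\\ outside a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This article concerns the smoothing effect for the Schr\"odinger equation
in a thin layer around a ball. A solution of frequency $\lambda$ moves at
speed about $\lambda$ and leaves a bounded set after a time $O(1/\lambda)$.
This accounts for the local gain of half a derivative, proved for instance
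by Constantin and Saut \cite{CoSa} in free space and by Burq, G\'erard and
Tzvetkov \cite{BGT} outside non-trapping obstacles. Ivanovici \cite{Iv}
found that more is gained if the set shrinks with the frequency. A ray
crosses the layer of width $\lambda^{-\alpha}$ around the unit sphere along
a path of length $O(\lambda^{-\alpha/2})$, which suggests an extra factor
$\lambda^{-\alpha/4}$. We give an elementary proof of her theorem
\cite[Theorem 1.1]{Iv}.

Let $\Omega=\{x\in\R^3:|x|>1\}$, let $\Delta_D$ be the Dirichlet Laplacian
on $\Omega$, and give $H^s_D$ the norm $\|(1-\Delta_D)^{s/2}f\|_{L^2}$. We
write $L^2_TX=L^2([0,T];X)$.

\begin{thm}\label{thm1}
Let $0\le\alpha<1$, $\psi\in C_0^\infty(\R\setminus\{0\})$, and
$\chi\in C_0^\infty(\R)$ with $\chi=1$ near $0$. For $\lambda\ge1$ put
$\psi_\lambda=\psi(-\Delta_D/\lambda^2)$ and
$\chi_\lambda=\chi(\lambda^\alpha(|x|-1))$.
\begin{itemize}
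\item Let $s\in[-1,1]$, $g\in L^2_TH^s_D$ and
$v(t)=\int_0^te^{i(t-\tau)\Delta_D}\psi_\lambda\chi_\lambda g(\tau)\,d\tau$.
For every $N$,
\begin{equation}\label{i}
\|\chi_\lambda\psi_\lambda v\|_{L^2_TH^{s+1}_D}
\le C\lambda^{-\frac\alpha2}\|\psi_\lambda\chi_\lambda g\|_{L^2_TH^s_D}
+C_N\lambda^{-N}\|\chi_\lambda g\|_{L^2_TH^{-1}_D}.
\end{equation}
In particular,
\begin{equation}\label{ibis}
\|\chi_\lambda\psi_\lambda v\|_{L^2_TH^{s+1}_D}
\le C\lambda^{-\frac\alpha2}\|\chi_\lambda g\|_{L^2_TH^s_D}.
\end{equation}
\item For $s\in[0,1]$ and $u_0\in L^2(\Omega)$,
\begin{equation}\label{ii}
\|\chi_\lambda e^{it\Delta_D}\psi_\lambda u_0\|_{L^2_TH^{s+\frac12}_D}
\le C\lambda^{s-\frac\alpha4}\|\psi_\lambda u_0\|_{L^2}.
\end{equation}
\end{itemize}
The constants are independent of $\lambda$ and of $T>0$.
\end{thm}

\begin{rmq}
In \cite{Iv} the range is $\alpha<2/3$, and \eqref{i} is printed without
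its last term. Without that term the inequality is false, as we show in
Remark \ref{false}. The argument of \cite[\S3.2]{Iv} has the norm of the
unfiltered source on the right, as in \eqref{ibis}, and so does Blair's
restatement \cite[Theorem 1.2]{Bl1}. Estimate \eqref{i} implies this version
and differs from the printed one only by an $O(\lambda^{-\infty})$ term.
The applications in \cite{Iv} to Strichartz estimates and nonlinear
equations use \eqref{ii}, which is unchanged. We do not repeat them.
\end{rmq}

The proof in \cite{Iv} expands in spherical harmonics and separates
transversal, glancing and elliptic modes. The glancing modes are subdivided
by their angle of incidence, and the estimates come from the Debye and
uniform Airy expansions of Bessel functions. Blair \cite{Bl2} extended the
homogeneous estimate to strictly concave boundaries. He uses a microlocal
normal form, a positive commutator and boundary trace estimates.

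We keep the spherical harmonics, but use no asymptotic expansion and treat
all modes alike. The radial equation is $y''+qy=0$ with
$q(r)=k^2-\ell(\ell+1)/r^2$, and we show that its outgoing Green function
satisfies
\begin{equation}\label{key}
|G(r_1,r_2)|\le|q(r_1)|^{-1/4}\,|q(r_2)|^{-1/4}
\end{equation}
for all $k>0$, all $\ell$ and all $r_1,r_2\ge1$. The right side is infinite
at the turning point, but it is locally square integrable, and a
Hilbert--Schmidt estimate needs no more. The proof of \eqref{key} rests on
two facts: $q$ is nondecreasing, and the squared modulus of the outgoing
solution is a polynomial in $r^{-2}$ with positive coefficients.

The second fact and the bound drawn from it are classical, see
\cite[\S10.1]{AS} and \cite[\S13.74]{Wa}; we include the short proof. For
radial potentials, Datchev and Jin \cite[\S3]{DJ} obtain a kernel bound of
the same shape as \eqref{key} from turning point asymptotics, and the sign
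of the regular solution in the forbidden region is used in
\cite[\S3]{DGS}. In free space, resolvent bounds in terms of integrals of a
radial weight along rays are due to Barcel\'o, Ruiz and Vega \cite{BRV}. The
passage from the resolvent to the evolution is Kato's \cite{Ka}, and the use
of the wave equation to localize functions of the Laplacian comes from
\cite{CGT}. Our contribution is the direct proof of \eqref{key} and its use
in place of the case analysis.

Section \ref{smef} proves \eqref{key} and deduces the resolvent estimate.
Section \ref{proof} contains the proof of Theorem \ref{thm1}. The Appendix
gives the required facts on Hankel functions. As in \cite{Iv}, the Neumann
condition is treated in separate paragraphs, which are not needed for
Theorem \ref{thm1}.

\section{Precise smoothing effect}\label{smef}

\subsection{Preliminaries}

Write $P=-\Delta_D$, $r=|x|$, $\|\cdot\|=\|\cdot\|_{L^2}$, and
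$\varphi_\lambda=\varphi(P/\lambda^2)$ for
$\varphi\in C_0^\infty(\R\setminus\{0\})$. We describe the layer by the
weight
\[
\rho(r)=\Big(1+\frac{r-1}{\delta}\Big)^{-1},\qquad
\delta=\lambda^{-\alpha}\in[\lambda^{-1},1].
\]

Expanding functions as $\sum r^{-1}y_{\ell m}(r)Y_{\ell m}(x/r)$ in an
orthonormal basis of spherical harmonics turns $P$ into the orthogonal sum of
the operators
\[
P_\ell=-\partial_r^2+\frac{\mu}{r^2},\qquad \mu=\ell(\ell+1),\quad
\ell=0,1,2,\dots,
\]
on $L^2((1,\infty),dr)$ with the condition $y(1)=0$. Fix $\ell$. For
$k\ne0$ consider
\begin{equation}\label{ode}
y''+qy=0,\qquad q(r)=k^2-\frac{\mu}{r^2}.
\end{equation}
Its outgoing solution is the Riccati--Hankel function
\begin{equation}\label{hankel}
h_k(r)=e^{ikr}p\Big(\frac1{kr}\Big),\qquad
p(z)=\sum_{j=0}^\ell\frac{(\ell+j)!}{j!\,(\ell-j)!}\Big(\frac{iz}2\Big)^j.
\end{equation}
The following lemma is proved in the Appendix.

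\begin{lemma}\label{modulus}
For $k>0$ the function $|h_k|$ is positive and nonincreasing, and
$|h_k|^2\le kq^{-1/2}$ wherever $q>0$.
\end{lemma}

Let $\phi$ solve \eqref{ode} with $\phi(1)=0$, $\phi'(1)=1$, and let
$W_{\pm k}=\phi'h_{\pm k}-\phi h_{\pm k}'$, which is independent of $r$.
Letting $r\to\infty$ shows that the Wronskian $h_k'h_{-k}-h_kh_{-k}'$ equals
$2ik$. Hence
\begin{equation}\label{phi}
2ik\phi=W_{-k}h_k-W_kh_{-k}.
\end{equation}
For $k>0$ we have $h_{-k}=\overline{h_k}$ and $W_{-k}=\overline{W_k}$, so
\begin{equation}\label{phibound}
k|\phi|\le|W_k|\,|h_k|,
\end{equation}
and in particular $W_k\ne0$. For $\Im k>0$ the kernel of
$(P_\ell-k^2)^{-1}$ is the symmetric function given by
\begin{equation}\label{green}
G_k(r_1,r_2)=\frac{\phi(r_1)h_k(r_2)}{W_k},\qquad 1\le r_1\le r_2.
\end{equation}
The same formula defines $G_k$ for $k>0$.

\subsection{Estimates near the boundary}

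\begin{prop}\label{kernel}
For $k>0$ the kernel $G_k$ satisfies \eqref{key}.
\end{prop}

\begin{proof}
Drop the index $k$ and put $\theta=|\phi|/(|W||h|)$. We claim that
\begin{equation}\label{claim}
\theta(r_1)\,|h(r_2)|^2\le|q(r_2)|^{-1/2}\qquad\text{for }1\le r_1\le r_2.
\end{equation}
This suffices, since
$|G(r_1,r_2)|^2=\theta(r_1)|h(r_1)|^2\cdot\theta(r_1)|h(r_2)|^2$ and
\eqref{claim} applies to both factors.

If $q(r_2)>0$, then \eqref{claim} follows from Lemma \ref{modulus}, because
$\theta\le1/k$ by \eqref{phibound}.

If $q(r_2)<0$, then $q<0$ on $[1,r_2]$. On this interval $\phi''=|q|\phi$,
so $\phi\ge0$ and $\phi'>0$. As $|h|$ is nonincreasing, $\theta$ is
nondecreasing there, and we may assume $r_1=r_2$. The function
$(\phi')^2+q\phi^2$ equals $1$ at $r=1$ and has derivative $q'\phi^2\ge0$.
Thus $\phi'\ge|q|^{1/2}\phi$, and
\begin{equation}\label{wronsk}
|W||h|\ge\Re(W\bar h)=\phi'|h|^2-\tfrac12\phi\,(|h|^2)'
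\ge|q|^{1/2}\phi\,|h|^2 .
\end{equation}
This says that $\theta|h|^2\le|q|^{-1/2}$.
\end{proof}

\begin{cor}\label{resolvent}
For every $\ell$ and all $0<a<b$,
\[
\limsup_{\epsilon\to0^+}\ \sup_{a\le E\le b}\
\|\rho\,(P_\ell-E-i\epsilon)^{-1}\rho\|_{L^2\to L^2}\le6\sqrt{\delta/a}.
\]
\end{cor}

\begin{proof}
Let $k>0$ and $r_0=\sqrt\mu/k$, so that $|q(r)|\ge k^2|r-r_0|/r$.
Substitute $r=1+\delta\xi$, $r_0=1+\delta\xi_0$, and note that
$r\le1+\xi$. By \eqref{key}, the Hilbert--Schmidt norm of $\rho G_k\rho$ is
at most
\[
\int_1^\infty\frac{\rho^2\,dr}{|q|^{1/2}}
\le\frac{\sqrt\delta}{k}\int_0^\infty
\frac{d\xi}{(1+\xi)^{3/2}|\xi-\xi_0|^{1/2}}\le\frac{6\sqrt\delta}{k}.
\]
Here the region $|\xi-\xi_0|\le1$ contributes at most $4$ to the last
integral, and the rest at most $2$.

Now let $k$ vary in a small compact neighborhood of $[\sqrt a,\sqrt b]$ in
$\{\Im k\ge0\}$, on which $W_k\ne0$. By \eqref{hankel} and \eqref{phi},
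$|h_k(r)|\le Ce^{-r\Im k}$ and $|\phi(r)|\le Ce^{r\Im k}$, with $C$
depending on $\ell,a,b$. So $G_k(r_1,r_2)$ is uniformly bounded, and it is
continuous in $k$. Since $\rho\in L^2(1,\infty)$, dominated convergence
shows that $k\mapsto\rho G_k\rho$ is continuous, hence uniformly continuous,
in Hilbert--Schmidt norm. The result follows.
\end{proof}

\noindent\textbf{Neumann:} The radial boundary condition is $y'(1)=y(1)$, so
we take $\phi(1)=\phi'(1)=1$. Only \eqref{wronsk} needs a new argument.
Where $q<0$ we have $\phi>0$ and $(r\phi'-\phi)'=r|q|\phi\ge0$, so
$\phi'\ge\phi/r$. With $M=|h|^2$, Lemma \ref{neumann} gives
\[
\Re(W\bar h)\ge\phi M\Big(\frac1r-\frac{M'}{2M}\Big)\ge(|q|/6)^{1/2}\phi M.
\]
Proposition \ref{kernel} and Corollary \ref{resolvent} therefore hold with
an extra factor $\sqrt6$.

\section{Proof of Theorem \ref{thm1}}\label{proof}

\subsection{Reduction to the Helmholtz equation}

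\begin{prop}\label{weighted}
Let $\varphi\in C_0^\infty(\R\setminus\{0\})$. With $C$ depending only on
$\varphi$,
\begin{align}
\Big\|\rho\int_0^te^{-i(t-\tau)P}\varphi_\lambda F(\tau)\,d\tau\Big\|_{L^2_TL^2}
&\le C\lambda^{-1-\frac\alpha2}\|\rho^{-1}F\|_{L^2_TL^2},\label{winh}\\
\|\rho\,e^{-itP}\varphi_\lambda f\|_{L^2_TL^2}
&\le C\lambda^{-\frac12-\frac\alpha4}\|f\|.\label{whom}
\end{align}
\end{prop}

\begin{proof}
Since $P\ge0$, we may assume that $\varphi$ is supported in $(0,\infty)$.
The weight is radial, so it is enough to prove \eqref{winh} for $P_\ell$
with a constant independent of $\ell$. Extend $F$ by zero outside $[0,T]$,
and let $u(t)$, $t\in\R$, be the integral in \eqref{winh}. For $\epsilon>0$
and $z=E+i\epsilon$,
\[
\int_0^\infty e^{izt}u(t)\,dt
=-i(P_\ell-z)^{-1}\varphi(P_\ell/\lambda^2)\int_0^\infty e^{izt}F(t)\,dt .
\]
By the spectral theorem and the mean value theorem,
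\[
\big\|(P_\ell-z)^{-1}\big(\varphi(P_\ell/\lambda^2)-\varphi(E/\lambda^2)\big)\big\|_{L^2\to L^2}
\le\lambda^{-2}\sup|\varphi'|.
\]
The factor $\varphi(E/\lambda^2)$ vanishes unless $E$ is comparable to
$\lambda^2$. So Corollary \ref{resolvent} gives
\[
\limsup_{\epsilon\to0^+}\ \sup_{E\in\R}\
\|\rho\,(P_\ell-z)^{-1}\varphi(P_\ell/\lambda^2)\rho\|_{L^2\to L^2}
\le C(\lambda^{-1}\sqrt\delta+\lambda^{-2})\le 2C\lambda^{-1-\frac\alpha2},
\]
with $C$ independent of $\ell$. Apply Plancherel's theorem to
$e^{-\epsilon t}\rho u$ and $e^{-\epsilon t}\rho^{-1}F$, and let
$\epsilon\to0$ with $\ell$ fixed. This proves \eqref{winh}.

Next let $A=\rho\,e^{-itP}\varphi_\lambda:L^2\to L^2_TL^2$. Then
$AA^*=B+B^*$, where
\[
BF(t)=\rho\int_0^te^{-i(t-\tau)P}|\varphi|^2(P/\lambda^2)\,\rho F(\tau)\,d\tau .
\]
By \eqref{winh}, $\|A\|^2\le2\|B\|\le C\lambda^{-1-\alpha/2}$, which is
\eqref{whom}.
\end{proof}

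\subsection{Smoothing effect}

It remains to replace the weights by the cutoffs and Sobolev norms of the
theorem. The first lemma does this on the left side, the second on the right.

\begin{lemma}\label{left}
For $u\in H^2_D$ and $0\le\sigma\le2$,
\[
\|\chi_\lambda u\|_{H^\sigma_D}\le C\lambda^\sigma K,\qquad
K=\|\rho u\|+\lambda^{-2}\|\rho Pu\|.
\]
\end{lemma}

\begin{proof}
Pair $Pu$ with $\rho^2u$ and use $|\nabla\rho|\le\lambda\rho$ to get
\[
\|\rho\nabla u\|^2\le\|\rho Pu\|\,\|\rho u\|+2\lambda\|\rho\nabla u\|\,\|\rho u\|.
\]
Hence $\|\rho\nabla u\|\le C\lambda K$. Since
$|\chi_\lambda|+\lambda^{-1}|\nabla\chi_\lambda|
+\lambda^{-2}|\Delta\chi_\lambda|\le C\rho$, the product rule gives
$\|\chi_\lambda u\|\le CK$ and $\|P(\chi_\lambda u)\|\le C\lambda^2K$. These
are the cases $\sigma=0$ and $\sigma=2$. The others follow from
$\|f\|_{H^\sigma_D}\le\|f\|^{1-\sigma/2}\|f\|_{H^2_D}^{\sigma/2}$.
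\end{proof}

\begin{lemma}\label{right}
If $f=\chi_\lambda g$ with $g\in H^{-1}_D$, then for every $N$
\[
\|\rho^{-1}\psi_\lambda f\|\le C\|\psi_\lambda f\|+C_N\lambda^{-N}\|f\|_{H^{-1}_D}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be supported in $[-c,c]$ and put $\beta=(\rho^{-1}-c-2)_+$. As
$\rho^{-1}\le c+2+\beta$, it suffices to estimate $\beta\psi_\lambda f$. The
function $\xi\psi(\xi^2)$ is odd and belongs to $C_0^\infty(\R)$, so it
equals $\int\kappa(t)\sin(t\xi)\,dt$ for a Schwartz function $\kappa$. Thus
\[
\psi_\lambda f=\lambda\int_\R\kappa(t)\,w(t/\lambda)\,dt,\qquad
w(t)=\frac{\sin(t\sqrt P)}{\sqrt P}f,\qquad
\|w(t)\|\le(1+|t|)\|f\|_{H^{-1}_D}.
\]
The function $w$ solves the wave equation with data $(0,f)$. By finite speed
of propagation, $w(t/\lambda)$ is supported in
$\{r-1\le c\delta+|t|/\lambda\}$ (for $g\notin L^2$, approximate $g$ in
$H^{-1}_D$). On this set, for every $m\ge1$,
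\[
\beta\le\Big(\frac{|t|}{\lambda\delta}-1\Big)_+\le\Big(\frac{|t|}{\lambda\delta}\Big)^m.
\]
Therefore
$\|\beta\psi_\lambda f\|\le C_m\lambda^{1-m(1-\alpha)}\|f\|_{H^{-1}_D}$.
Since $\alpha<1$, we conclude by taking $m$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\leavevmode
\begin{itemize}
\item Put $F=\psi_\lambda\chi_\lambda g$ and $u=\psi_\lambda v$. Then $u$ and
$\lambda^{-2}Pu$ are the integrals in \eqref{winh} for $\varphi(E)=\psi(E)$
and $\varphi(E)=E\psi(E)$. Lemma \ref{left} with $\sigma=s+1$, followed by
\eqref{winh}, gives
\[
\|\chi_\lambda u\|_{L^2_TH^{s+1}_D}\le C\lambda^{s-\frac\alpha2}\|\rho^{-1}F\|_{L^2_TL^2}.
\]
Apply Lemma \ref{right} at each time. Since $1+P$ is comparable to
$\lambda^2$ on the range of $\psi_\lambda$, we have
$\lambda^s\|F\|\le C\|F\|_{H^s_D}$, and \eqref{i} follows. It implies
\eqref{ibis} because $\psi_\lambda$ is uniformly bounded on $H^s_D$ and
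$s\ge-1$.

\item Put $f=\psi_\lambda u_0$ and $u=e^{-itP}f$. Choose
$\eta\in C_0^\infty(\R\setminus\{0\})$ equal to $1$ on the support of
$\psi$. Then $u$ and $\lambda^{-2}Pu$ equal $e^{-itP}\varphi_\lambda f$ for
$\varphi(E)=\eta(E)$ and $\varphi(E)=E\eta(E)$. Lemma \ref{left} with
$\sigma=s+\frac12$, followed by \eqref{whom}, gives \eqref{ii}.\qedhere
\end{itemize}
\end{proof}

\noindent\textbf{Neumann:} Multiplication by $\chi_\lambda$ preserves the
Neumann condition, the integration by parts in Lemma \ref{left} has no
boundary term, and finite speed of propagation still holds. So the proofs in
this section apply without change, and Theorem \ref{thm1} holds for the
Neumann Laplacian and its Sobolev spaces.

\begin{rmq}\label{false}
The last term of \eqref{i} cannot be dropped. Fix $\lambda$, let $\psi=1$
near $1$, and let $X$ be the closure in $L^2$ of the range of
$\psi_\lambda$. Then $X\ne\{0\}$, both $\psi_\lambda$ and $\psi_\lambda^*$
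are injective on $X$, and all the $H^s_D$ norms are equivalent on $X$.

Every $f\in X$ is real analytic in $\Omega$, because $\cosh(y\sqrt P)f$ is
harmonic on $\Omega\times\R_y$. So a nonzero $f\in X$ cannot vanish near
$\partial\Omega$. It follows that $(\psi_\lambda\chi_\lambda)^*$ is injective
on $X$, that is, $\psi_\lambda\chi_\lambda$ has dense range in $X$.

If \eqref{i} held without its last term, it would therefore hold with any
$F\in L^2_TX$ in place of $\psi_\lambda\chi_\lambda g$. Take
$F(t)=e^{-i(t-T+1)P}f$ with $0\ne f\in X$, so that $v(t)=tF(t)$. The right
side is $O(T^{1/2})$. Restricting to $[T-1,T]$, the left side is at least
\[
(T-1)\,\|\chi_\lambda\psi_\lambda e^{-itP}f\|_{L^2([0,1];L^2)},
\]
and this norm is positive since $\chi_\lambda\psi_\lambda f\ne0$. Letting
$T\to\infty$ gives a contradiction.
\end{rmq}

\section{Appendix}

\subsection{Hankel functions}

Substituting $e^{ikr}\sum_jb_jr^{-j}$ in \eqref{ode} gives
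$2ik(j+1)b_{j+1}=(j(j+1)-\mu)b_j$. This recurrence stops at $j=\ell$, and
with $b_0=1$ it yields \eqref{hankel}.

\begin{proof}[Proof of Lemma \ref{modulus}]
Since $\overline{p(z)}=p(-z)$ for real $z$, the function $M=|h_k|^2$ has the
form
\[
M(r)=\sum_{j=0}^\ell a_jr^{-2j},\qquad a_0=1.
\]
The square of any solution of \eqref{ode} satisfies $M'''+4qM'+2q'M=0$, and
hence so does $M=(\Re h_k)^2+(\Im h_k)^2$. The coefficient of $r^{-2j-3}$ in
this equation gives
\begin{equation}\label{rec}
a_{j+1}=\frac{2j+1}{2j+2}\cdot\frac{\mu-j(j+1)}{k^2}\,a_j .
\end{equation}
So $a_0,\dots,a_\ell$ are positive, and $M$ is positive and nonincreasing.
The coefficients of $(1-z)^{-1/2}=\sum_jc_jz^j$ satisfy $c_0=1$ and
$c_{j+1}=\frac{2j+1}{2j+2}c_j$. Therefore $a_j\le c_j(\mu/k^2)^j$, and where
$q>0$ we obtain
\[
M\le\Big(1-\frac{\mu}{k^2r^2}\Big)^{-1/2}=kq^{-1/2}.\qedhere
\]
\end{proof}

The last lemma is used only for the Neumann condition.

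\begin{lemma}\label{neumann}
Where $q<0$ we have $|q|\le6\big(\frac1r-\frac{M'}{2M}\big)^2$.
\end{lemma}

\begin{proof}
Fix $r$. Put $\pi_j=a_jr^{-2j}/M$ and $m_n=\sum_jj^n\pi_j$, so that
$\sum_j\pi_j=1$ and $m_1=-rM'/(2M)$. By \eqref{rec},
$(j+1)\pi_{j+1}=\nu_j\gamma_j$, where $\nu_j=(j+\frac12)\pi_j\ge0$ and
$\gamma_j=(\mu-j(j+1))/(kr)^2$ is decreasing in $j$. Chebyshev's inequality
$\sum\nu_j\sum j\nu_j\gamma_j\le\sum j\nu_j\sum\nu_j\gamma_j$ then reads
\[
(m_1+\tfrac12)(m_2-m_1)\le(m_2+\tfrac12m_1)\,m_1,
\]
that is, $m_2\le3m_1^2+m_1$. Since $M''/2=|h_k'|^2-qM\ge|q|M$, we get
\[
r^2|q|\le\frac{r^2M''}{2M}=2m_2+m_1\le6(m_1+1)^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
M.~Abramowitz, I.~Stegun,
{\em Handbook of Mathematical Functions}, Dover, New York, 1965.

\bibitem{BRV}
J.~A.~Barcel\'o, A.~Ruiz, L.~Vega,
{\em Weighted estimates for the Helmholtz equation and some applications},
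J. Funct. Anal. 150:356--382, 1997.

\bibitem{Bl1}
M.~D.~Blair,
{\em On refined local smoothing estimates for the Schr\"odinger equation in
exterior domains}, arXiv:1106.0858.

\bibitem{Bl2}
M.~D.~Blair,
{\em Strichartz and localized energy estimates for the wave equation in
strictly concave domains}, arXiv:1411.1453.

\bibitem{BGT}
N.~Burq, P.~G\'erard, N.~Tzvetkov,
{\em On nonlinear Schr\"odinger equations in exterior domains},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21:295--318, 2004.

\bibitem{CGT}
J.~Cheeger, M.~Gromov, M.~Taylor,
{\em Finite propagation speed, kernel estimates for functions of the Laplace
operator, and the geometry of complete Riemannian manifolds},
J. Differential Geom. 17:15--53, 1982.

\bibitem{CoSa}
P.~Constantin, J.-C.~Saut,
{\em Local smoothing properties of dispersive equations},
J. Amer. Math. Soc. 1:413--439, 1988.

\bibitem{DGS}
K.~Datchev, J.~Galkowski, J.~Shapiro,
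{\em Semiclassical resolvent bounds for compactly supported radial
potentials}, arXiv:2112.15133.

\bibitem{DJ}
K.~Datchev, L.~Jin,
{\em Exponential lower resolvent bounds far away from trapped sets},
arXiv:1705.03976.

\bibitem{Iv}
O.~Ivanovici,
{\em Precise smoothing effect in the exterior of balls}, arXiv:0904.4745.

\bibitem{Ka}
T.~Kato,
{\em Wave operators and similarity for some non-selfadjoint operators},
Math. Ann. 162:258--279, 1966.

\bibitem{Wa}
G.~N.~Watson,
{\em A Treatise on the Theory of Bessel Functions}, second edition,
Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
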